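\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Hsur}{\mathcal{H}_{\mathrm{sur}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator*{\slim}{s-lim}

\begin{document}
\title[Scattering near a subspace by convexity]{A short proof of completeness for Schr\"odinger operators with potentials concentrated near a subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Black and Malinovitch proved that, for a bounded potential concentrated near a subspace of $\bbR^d$, the wave operators exist and the states orthogonal to the scattering states are exactly those that stay within distance $o(t)$ of the subspace. We give a short, self-contained proof, which includes potentials with short range decay away from the subspace. Existence and completeness both follow from one convexity identity in a single transverse variable, of a kind familiar from $N$-body scattering. No phase space decomposition, momentum cutoff or stationary phase estimate is needed.
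\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
In this paper, we give a new proof of the theorem of Black and Malinovitch \cite{BM1} on scattering from a potential concentrated near a subspace. Their theorem splits every state into an asymptotically free part and a part that moves away from the subspace at most sublinearly. We derive it from a commutator computation and the Cauchy--Schwarz inequality.

\subsection{Motivation and prior work}
Let $H_0=-\Delta$ and $H=H_0+V$ act on $\calH=L^2(\bbR^d)$. The asymptotically free states are those in the ranges of the \emph{wave operators}
\begin{align*}
\Omega^\pm=\slim_{t\to\mp\infty}e^{itH}e^{-itH_0}.
\end{align*}
If $V$ is short range in all directions, these ranges fill the continuous subspace of $H$ (see Enss \cite{Enss}). This can fail if $V$ decays only away from a subspace. Waves may then be guided along the subspace, as in the partially periodic models of Davies and Simon \cite{DaviesSimon}. For surface states in discrete models, see Jak\v{s}i\'c and Last \cite{JL}.

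Black and Malinovitch \cite{BM1} identified $\Ran(\Omega^-)^\perp$ with no structural assumption on $V$ along the subspace. They credit the existence of $\Omega^\pm$ essentially to Hundertmark and Kirsch \cite{HK}. Their completeness proof builds on Davies' version \cite{Davies} of the Enss method. It constructs phase space observables from coherent states, decomposes a state into incoming, outgoing and surface parts, and estimates these by non-stationary phase. This leads to an auxiliary space of surface states, which further estimates identify with the desired one. The only other proof that we know of is in their later paper \cite{BM2}, which extends the phase space method to potentials decaying in cones.

\subsection{Model and results}
Fix $1\le k<d$. Write $x^\perp=(x_{k+1},\dots,x_d)$ and $S_R=\{x\in\bbR^d\mid |x^\perp|\le R\}$. We assume that $V$ is real-valued and bounded, and that
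\begin{align}\label{eq:shortrange}
\mu(R):=\|\chi_{S_R^c}V\|_{L^\infty}\quad\text{satisfies}\quad \int_0^\infty\mu(R)\,dR<\infty.
\end{align}
This covers both the main theorem of \cite{BM1}, where $V$ is supported in some $S_{r_0}$, and its extension in Appendix B of that paper. The set of \emph{surface states} is
\begin{align*}
\Hsur=\{\psi\in\calH\mid \lim_{t\to\infty}\|\chi_{S_{vt}}e^{-itH}\psi\|=\|\psi\|\text{ for every }v>0\}.
\end{align*}

\begin{theorem}[Black--Malinovitch]\label{thm:main}
Let $V$ be as above.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Existence)} The wave operators $\Omega^\pm$ exist on all of $\calH$, and $\sigma(H_0)\subset\sigma_{\mathrm{ac}}(H)$.
\item \textup{(Completeness)} There is an orthogonal decomposition
\begin{align*}
\calH=\Hsur\oplus\Ran(\Omega^-).
\end{align*}
\end{enumerate}
\end{theorem}

\subsection{Methodology: convexity in one transverse variable}
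Let $y$ be one of the coordinates of $x^\perp$. Along a free classical trajectory $y(t)=y_0+2pt$,
\begin{align*}
\frac{d^2}{dt^2}\big[tf(y/t)\big]=t^{-3}(2tp-y)^2f''(y/t),
\end{align*}
which is non-negative for convex $f$. The quantum version of this formula has one additional term, of size $t^{-3}$. If $f$ vanishes near $0$, the potential is felt only at distances of order $t$ from the subspace, so it too contributes an integrable error. From this we deduce that
\begin{align}\label{eq:twolimits}
e^{itH}g(y/t)e^{-itH_0}\qquad\text{and}\qquad e^{itH_0}g(y/t)e^{-itH}
\end{align}
converge strongly, where $g$ is a smooth cutoff that removes a neighborhood of $0$. The argument is symmetric in $H$ and $H_0$, so it is carried out only once. The first limit gives existence and the second gives completeness.

These tools are borrowed from earlier work, mostly on the $N$-body problem. Limits like (\ref{eq:twolimits}) go back to Deift and Simon \cite{DeiftSimon}. Estimate (\ref{eq:propagation}) is a one-variable form of Graf's propagation estimate \cite{Graf}, and its use with Cauchy--Schwarz is Kato's smoothness argument \cite{Kato}. Convex functions as a source of such estimates were developed further by Derezi\'nski \cite{Der} and Yafaev \cite{Yafaev}; see also \cite{DG}. The closest model for Section \ref{sec:DS} is the work of Hunziker and Sigal \cite{HS}, who take two Heisenberg derivatives of a rescaled convex function and recover the function by averaging in time. Related exterior Morawetz estimates are used for nonlinear equations in \cite{LiuSoffer,SofferStewart}.

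Our contribution is to show that this small part of the $N$-body method, applied to one coordinate at a time, proves all of Theorem \ref{thm:main}. We need no Mourre estimate, minimal or maximal velocity bound, energy cutoff or compactness argument. Beyond basic facts about self-adjoint operators and Sobolev spaces, the only outside input is the formula for the kernel of the free propagator on the line.

\subsection*{Outline of paper}
Section \ref{sec:def} fixes notation and proves the convexity identity. Section \ref{sec:DS} shows that the operators (\ref{eq:twolimits}) converge. Sections \ref{sec:existence} and \ref{sec:completeness} deduce parts (i) and (ii) of Theorem \ref{thm:main}.

\section{Definitions and the Convexity Identity}\label{sec:def}
\subsection{Notation and conventions}
\begin{itemize}
\item The inner product on $\calH$ is linear in its second argument, and $\calS$ is the Schwartz space.
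\item $\calH^{\pm2}$ are the Sobolev spaces with norms $\|u\|_{\calH^{\pm2}}=\|(1+H_0)^{\pm1}u\|$. They are dual to each other. In particular, $\|u\|^2\le\|u\|_{\calH^2}\|u\|_{\calH^{-2}}$.
\item Each of $A$ and $B$ stands for either $H_0$ or $H$. For $\psi\in\calH^2$, the orbit $e^{-itA}\psi$ is continuous in $\calH^2$ and $C^1$ in $\calH$. The conserved quantity $\|\psi\|+\|A\psi\|$ is an equivalent norm on $\calH^2$, so
\begin{align}\label{eq:energy}
\|e^{-itA}\psi\|_{\calH^2}\le C\|\psi\|_{\calH^2}\qquad\text{for all }t\in\bbR.
\end{align}
\item We write $y=x_j$ and $p=-i\partial_{x_j}$, where $j>k$ is arbitrary. Note that $S_R\subset\{|y|\le R\}$.
\item When a function $h$ on $\bbR$ is used as an operator, it means multiplication by $h(y/t)$, with $t\ge1$. Thus $h'$ means multiplication by $h'(y/t)$, and so on.
\item $\{X,Y\}=XY+YX$, and $DX=\partial_tX+i[H_0,X]$ is the free Heisenberg derivative. It obeys the Leibniz rule.
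\item Constants $C$ may depend on $V$ and on the functions $f,g$ below, but not on times or states.
\end{itemize}

\subsection{Definition of the observable}
Call $f\in C^\infty(\bbR;\bbR)$ \emph{admissible} if $f''$ has compact support and $f=0$ on $[-c,c]$ for some $c>0$. For such $f$, define
\begin{align*}
\gamma_f=D(tf)=f-\frac{y}{t}f'+\{p,f'\}.
\end{align*}
The functions $f(s)-sf'(s)$ and $f'(s)$ are constant near $+\infty$ and near $-\infty$. Hence $\gamma_f$ is a symmetric first order differential operator with bounded coefficients, and these vanish on $S_{ct}$. As an operator from $\calH^2$ to $\calH$, it is $C^1$ in $t$ and satisfies
\begin{align}\label{eq:gammabound}
\|\gamma_fu\|\le C\|u\|_{\calH^2}\qquad\text{for all }t\ge1.
\end{align}

\begin{lemma}\label{lem:identity}
Let $f$ be admissible and let $K=2tp-y$. Then, on $\calS$,
\begin{align*}
D\gamma_f=t^{-3}\big(Kf''K-f^{(4)}\big).
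\end{align*}
\end{lemma}
\begin{proof}
From $i[H_0,y]=2p$ and $i[p,h]=t^{-1}h'$ we get
\begin{align*}
DK=0,\qquad Dh=\frac{1}{2t^2}\{K,h'\},\qquad [K,h]=-2ih'.
\end{align*}
Since $\gamma_f=f+\frac1{2t}\{K,f'\}$, the Leibniz rule gives
\begin{align*}
D\gamma_f=\frac1{2t^2}\{K,f'\}-\frac1{2t^2}\{K,f'\}+\frac1{4t^3}\{K,\{K,f''\}\}.
\end{align*}
Finally, $\{K,\{K,f''\}\}=4Kf''K+[K,[K,f'']]=4Kf''K-4f^{(4)}$.
\end{proof}

\section{The Deift--Simon Limits}\label{sec:DS}
For each $v>0$, fix a smooth function $g_v:\bbR\to[0,1]$ that vanishes near $0$ and equals $1$ outside $(-v,v)$. It is admissible. Both parts of Theorem \ref{thm:main} will follow from the next result.

\begin{theorem}\label{thm:DS}
For $A,B\in\{H_0,H\}$, $v>0$ and $j>k$, the following limit exists:
\begin{align*}
\slim_{t\to\infty}e^{itA}g_v(x_j/t)e^{-itB}.
\end{align*}
\end{theorem}

We first add the potential to Lemma \ref{lem:identity}.

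\begin{lemma}\label{lem:derivative}
Let $f$ be admissible. There is $\rho\in L^1([1,\infty))$ such that, for all $\varphi,\psi\in\calH^2$, the orbits $\varphi_t=e^{-itA}\varphi$ and $\psi_t=e^{-itB}\psi$ satisfy
\begin{align*}
\Big|\frac{d}{dt}\ip{\varphi_t}{\gamma_f\psi_t}-t^{-3}\int_{\bbR^d}f''(y/t)\,\overline{K\varphi_t}\,K\psi_t\,dx\Big|\le\rho(t)\|\varphi\|_{\calH^2}\|\psi\|_{\calH^2}.
\end{align*}
\end{lemma}
\begin{proof}
By the product rule and the symmetry of $\gamma_f$,
\begin{align}\label{eq:product}
\frac{d}{dt}\ip{\varphi_t}{\gamma_f\psi_t}=\ip{\varphi_t}{(\partial_t\gamma_f)\psi_t}+i\ip{A\varphi_t}{\gamma_f\psi_t}-i\ip{\gamma_f\varphi_t}{B\psi_t}.
\end{align}
For $w,u\in\calS$, Lemma \ref{lem:identity} gives
\begin{align*}
\ip{w}{(\partial_t\gamma_f)u}+i\ip{H_0w}{\gamma_fu}-i\ip{\gamma_fw}{H_0u}=t^{-3}\int f''(y/t)\,\overline{Kw}\,Ku\,dx-t^{-3}\ip{w}{f^{(4)}u}.
\end{align*}
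For fixed $t$, the variable $y$ is bounded on the support of $f''(y/t)$. Both sides are therefore continuous on $\calH^2\times\calH^2$, and we may take $w=\varphi_t$ and $u=\psi_t$. This accounts for everything in (\ref{eq:product}) except the terms containing $V$. Since the coefficients of $\gamma_f$ vanish on $S_{ct}$, those terms are bounded by
\begin{align}\label{eq:Verror}
\|\chi_{S_{ct}^c}V\varphi_t\|\|\gamma_f\psi_t\|+\|\gamma_f\varphi_t\|\|\chi_{S_{ct}^c}V\psi_t\|\le C\mu(ct)\|\varphi\|_{\calH^2}\|\psi\|_{\calH^2},
\end{align}
where we used (\ref{eq:energy}) and (\ref{eq:gammabound}). The lemma follows with $\rho(t)=C(t^{-3}+\mu(ct))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DS}]
Write $g=g_v$. The operators in question are contractions, so it suffices to prove convergence on each $\psi\in\calH^2$. With $\varphi_t$ and $\psi_t$ as in Lemma \ref{lem:derivative}, put
\begin{align*}
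W(t)=e^{itA}g\psi_t,\qquad Z(t)=e^{itA}\gamma_g\psi_t.
\end{align*}

\emph{Step 1: An integral bound.} Choose an admissible $f$ with $f''\ge|g''|$. To obtain one, take a function in $C_c^\infty(\bbR\setminus\{0\})$ that dominates $|g''|$ and integrate it twice from $0$. Apply Lemma \ref{lem:derivative} to $f$, with both orbits equal to $\psi_t$, and integrate in time. Since $|\ip{\psi_t}{\gamma_f\psi_t}|\le C\|\psi\|_{\calH^2}^2$ by (\ref{eq:energy}) and (\ref{eq:gammabound}), we obtain
\begin{align}\label{eq:propagation}
\int_1^\infty\big\|\sqrt{f''}\,K\psi_t\big\|^2\,\frac{dt}{t^3}\le C\|\psi\|_{\calH^2}^2.
\end{align}
The same bound holds for the orbit $\varphi_t$ of any $\varphi\in\calH^2$.

\emph{Step 2: $Z(t)$ converges in $\calH^{-2}$.} Apply Lemma \ref{lem:derivative} to $g$ and integrate over $[T,T']$. Using $|g''|\le f''$, Cauchy--Schwarz in $(x,t)$, and (\ref{eq:propagation}) for $\varphi_t$, we find that
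\begin{align*}
|\ip{\varphi}{Z(T')-Z(T)}|\le C\|\varphi\|_{\calH^2}\bigg[\Big(\int_T^\infty\big\|\sqrt{f''}\,K\psi_t\big\|^2\,\frac{dt}{t^3}\Big)^{1/2}+\|\psi\|_{\calH^2}\int_T^\infty\rho(t)\,dt\bigg].
\end{align*}
The bracket does not depend on $\varphi$ or $T'$, and it tends to $0$ as $T\to\infty$. So $Z(t)$ is Cauchy in $\calH^{-2}$.

\emph{Step 3: $W(t)$ converges in $\calH$.} Multiplication by $g(y/t)$ is bounded on $\calH^2$, uniformly in $t\ge1$, and is smooth in $t$. Hence $W$ is $C^1$ in $\calH$ and, by (\ref{eq:energy}), bounded in $\calH^2$. Since $\gamma_g=D(tg)$ and $g$ commutes with $V$,
\begin{align}\label{eq:average}
\frac{d}{dt}\big(tW(t)\big)=Z(t)+it\,e^{itA}g\,(A-B)\psi_t.
\end{align}
Here $A-B\in\{0,\pm V\}$ and $g(y/t)$ vanishes on $S_{ct}$ for some $c>0$, so the last term has norm at most $Ct\mu(ct)\|\psi\|_{\calH^2}$. This tends to $0$, because $\mu$ is non-increasing and so $R\mu(R)\le2\int_{R/2}^\infty\mu$. Thus the derivative (\ref{eq:average}) has a limit in $\calH^{-2}$. Integrating over $[1,t]$ and dividing by $t$, we see that $W(t)$ converges in $\calH^{-2}$ to the same limit. Finally,
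\begin{align*}
\|W(T')-W(T)\|^2\le\|W(T')-W(T)\|_{\calH^2}\|W(T')-W(T)\|_{\calH^{-2}}\longrightarrow0
\end{align*}
as $T,T'\to\infty$.
\end{proof}

\section{Existence of the Wave Operators}\label{sec:existence}
We need one fact about free waves: little of their mass has small transverse velocity.

\begin{lemma}\label{lem:free}
For each $\varphi\in\calS$ there is a constant $C_\varphi$ such that, for all $v,t>0$,
\begin{align*}
\|\chi_{\{|y|\le vt\}}e^{-itH_0}\varphi\|\le C_\varphi\sqrt v.
\end{align*}
\end{lemma}
\begin{proof}
Let $x'$ denote the coordinates other than $y$. The free evolution in $x'$ is unitary and commutes with the cutoff, so we may replace $H_0$ by $p^2$. The kernel of $e^{-itp^2}$ on the line has modulus $(4\pi t)^{-1/2}$. Therefore
\[
\|\chi_{\{|y|\le vt\}}e^{-itp^2}\varphi\|^2\le\frac{2vt}{4\pi t}\int_{\bbR^{d-1}}\Big(\int_\bbR|\varphi(x',y)|\,dy\Big)^2dx'.\qedhere
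\]
\end{proof}

\begin{proof}[Proof of part \textup{(i)} of Theorem \ref{thm:main}]
Let $\varphi\in\calS$. By Lemma \ref{lem:free},
\begin{align*}
\sup_{t\ge1}\|e^{itH}e^{-itH_0}\varphi-e^{itH}g_v(y/t)e^{-itH_0}\varphi\|\le C_\varphi\sqrt v.
\end{align*}
The second vector converges as $t\to\infty$ by Theorem \ref{thm:DS}. Since $v$ is arbitrary, the first is Cauchy. By density, $\Omega^-$ exists on $\calH$. Complex conjugation commutes with $H$ and $H_0$ and reverses time, so $\Omega^+$ exists too.

By its definition, $\Omega^-$ is an isometry and $e^{-isH}\Omega^-=\Omega^-e^{-isH_0}$ for all $s\in\bbR$. Its range is therefore a closed subspace that reduces $H$, and on it $H$ is unitarily equivalent to $H_0$. As $H_0$ is absolutely continuous, $\sigma(H_0)\subset\sigma_{\mathrm{ac}}(H)$.
\end{proof}

\section{Proof of Part (ii): Asymptotic Completeness}\label{sec:completeness}
Since $\Ran(\Omega^-)$ is closed, we must show that $\Hsur=\Ran(\Omega^-)^\perp$. Write $\psi_t=e^{-itH}\psi$. By unitarity, $\psi\in\Hsur$ if and only if $\|\chi_{S_{vt}^c}\psi_t\|\to0$ for every $v>0$.

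\subsection{Step 1: Surface states are orthogonal to scattering states}
Let $\psi\in\Hsur$, $\varphi\in\calS$ and $v>0$. Splitting $\bbR^d$ into $S_{vt}^c$ and $S_{vt}$, and using Lemma \ref{lem:free} on the latter, we get
\begin{align*}
|\ip{\psi}{\Omega^-\varphi}|=\lim_{t\to\infty}|\ip{\psi_t}{e^{-itH_0}\varphi}|\le\lim_{t\to\infty}\|\chi_{S_{vt}^c}\psi_t\|\|\varphi\|+C_\varphi\sqrt v\,\|\psi\|=C_\varphi\sqrt v\,\|\psi\|.
\end{align*}
Letting $v\to0$ and using the density of $\calS$ shows that $\psi\perp\Ran(\Omega^-)$.

\subsection{Step 2: States orthogonal to scattering states are surface states}
Let $\psi\perp\Ran(\Omega^-)$ and $v>0$. For each $j>k$, Theorem \ref{thm:DS} shows that $e^{itH_0}g_v(x_j/t)\psi_t$ converges to some $\varphi_j\in\calH$. Hence
\begin{align*}
\ip{\psi_t}{g_v(x_j/t)\psi_t}=\ip{\psi}{(e^{itH}e^{-itH_0})\,e^{itH_0}g_v(x_j/t)\psi_t}\longrightarrow\ip{\psi}{\Omega^-\varphi_j}=0.
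\end{align*}
Put $v'=v\sqrt{d-k}$. If $|x^\perp|>v't$, then $|x_j|>vt$ for some $j>k$, and $g_v(x_j/t)=1$ for this $j$. Since $g_v\ge0$,
\begin{align*}
\|\chi_{S_{v't}^c}\psi_t\|^2\le\sum_{j=k+1}^d\ip{\psi_t}{g_v(x_j/t)\psi_t}\longrightarrow0.
\end{align*}
As $v'>0$ is arbitrary, $\psi\in\Hsur$. This proves Theorem \ref{thm:main}.\qed

\begin{remark}
The size of $V$ entered only through the fact that $H$ is self-adjoint on $\calH^2$, and through the bound $\|\chi_{S_R^c}Vu\|\le\mu(R)\|u\|_{\calH^2}$ used for (\ref{eq:Verror}) and (\ref{eq:average}). The same proof therefore allows singular potentials. It is enough that $V$ be real and $H_0$-bounded with relative bound less than $1$, and that $\mu(R)=\|\chi_{S_R^c}V(1+H_0)^{-1}\|$ be integrable.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM1} A. Black and T. Malinovitch, \emph{Scattering for Schr\"odinger operators with potentials concentrated near a subspace}, Trans. Amer. Math. Soc. \textbf{376} (2023); arXiv:2204.00712.

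\bibitem{BM2} A. Black and T. Malinovitch, \emph{Scattering for Schr\"odinger operators with conical decay}, arXiv:2210.10596.

\bibitem{Davies} E. B. Davies, \emph{On Enss' approach to scattering theory}, Duke Math. J. \textbf{47} (1980), 171--185.

\bibitem{DaviesSimon} E. B. Davies and B. Simon, \emph{Scattering theory for systems with different spatial asymptotics on the left and right}, Comm. Math. Phys. \textbf{63} (1978), 277--301.

\bibitem{DeiftSimon} P. Deift and B. Simon, \emph{A time-dependent approach to the completeness of multiparticle quantum systems}, Comm. Pure Appl. Math. \textbf{30} (1977), 573--583.

\bibitem{Der} J. Derezi\'nski, \emph{Asymptotic completeness of long-range $N$-body quantum systems}, Ann. of Math. (2) \textbf{138} (1993), 427--476.

\bibitem{DG} J. Derezi\'nski and C. G\'erard, \emph{Scattering Theory of Classical and Quantum $N$-Particle Systems}, Springer, Berlin, 1997.

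\bibitem{Enss} V. Enss, \emph{Asymptotic completeness for quantum mechanical potential scattering. I. Short range potentials}, Comm. Math. Phys. \textbf{61} (1978), 285--291.

\bibitem{Graf} G. M. Graf, \emph{Asymptotic completeness for $N$-body short-range quantum systems: a new proof}, Comm. Math. Phys. \textbf{132} (1990), 73--101.

\bibitem{HK} D. Hundertmark and W. Kirsch, \emph{Spectral theory of sparse potentials}, in: Stochastic Processes, Physics and Geometry: New Interplays, I, CMS Conf. Proc. \textbf{28}, Amer. Math. Soc., 2000, 213--238.

\bibitem{HS} W. Hunziker and I. M. Sigal, \emph{Time-dependent scattering theory of $N$-body quantum systems}, Rev. Math. Phys. \textbf{12} (2000), 1033--1084.

\bibitem{JL} V. Jak\v{s}i\'c and Y. Last, \emph{Surface states and spectra}, Comm. Math. Phys. \textbf{218} (2001), 459--477.

\bibitem{Kato} T. Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. \textbf{162} (1966), 258--279.

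\bibitem{LiuSoffer} B. Liu and A. Soffer, \emph{The large time asymptotics of nonlinear multichannel Schr\"odinger equations}, arXiv:2501.07732.

\bibitem{SofferStewart} A. Soffer and G. Stewart, \emph{Scattering and localized states for defocusing nonlinear Schr\"odinger equations with potential}, arXiv:2402.11366.

\bibitem{Yafaev} D. Yafaev, \emph{Radiation conditions and scattering theory for $N$-particle Hamiltonians}, Comm. Math. Phys. \textbf{154} (1993), 523--554.

\end{thebibliography}
\end{document}
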